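\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

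\begin{document}

\title[Degeneration of Hall algebras: a short proof]{A short proof of the degeneration theorem for Hall algebras of exact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang and Gorsky showed that a valuation degenerates the Hall algebra of an exact category to the Hall algebra of a smaller exact structure. They also showed that, for an admissible category and under a support condition, every smaller structure is reached by an explicit valuation. We prove both statements directly from the axioms of exact categories. The first follows from one numerical identity, and the second from the choice of a minimal morphism. We use neither the classification of exact structures nor Auslander-Reiten theory.
\end{abstract}

\section{Introduction}

\subsection{Hall algebras and exact structures}
The product in a Hall algebra counts extensions. Ringel \cite{Ri} used this product to realize the nilpotent part of a quantum group, and Hubery \cite{Hu} showed that it remains associative for exact categories. An additive category $\cA$ usually carries many exact structures $\cE$, and hence many Hall algebras $\cH(\cE)$, all with the basis $\Iso(\cA)$. Extending work of Fang, Fourier and Reineke \cite{FFR} on quiver representations, Fang and Gorsky \cite{FG} related these algebras by degenerations.

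\subsection{Exact structures and degenerations of Hall algebras}
A function $w:\Iso(\cA)\to\mathbb R$ is an \emph{$\cE$-valuation} if it is additive on direct sums and
\[
d_w(\delta):=w(A)-w(B)+w(C)\geq 0
\]
for every conflation $\delta:A\infl B\defl C$ of $\cE$. (In \cite{FG} the values lie in $\mathbb N$.) We put
\[
\cE_w:=\{\delta\in\cE\mid d_w(\delta)=0\}.
\]
Giving $[M]$ the degree $w(M)$ filters $\cH(\cE)$, and we write $\gr_w\cH(\cE)$ for the associated graded algebra. The main result of \cite{FG} has two halves, found in Sections 4.1 and 4.2 of that paper.

\begin{thmx}[= Theorem \ref{thm:general}]\label{A}
Let $\cE$ be an $\Ext^1$-finite exact structure on a $\Hom$-finite $\mathbb F_q$-linear additive category, and let $w$ be an $\cE$-valuation. Then $\cE_w$ is an exact structure and $\gr_w\cH(\cE)=\cH(\cE_w)$.
\end{thmx}

Let $\cP(\cE)$ denote the subcategory of projective objects of $\cE$. Admissibility is recalled in Section \ref{ss:defects}.

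\begin{thmx}[= Theorem \ref{thm:admissible}]\label{B}
Let $\cE'\subseteq\cE$ be $\Ext^1$-finite exact structures on a $\Hom$-finite idempotent complete $\mathbb F_q$-linear additive category, with $\cE$ admissible. Suppose that the sum
\[
w(M)=\sum_{P\in\ind\cP(\cE')\setminus\ind\cP(\cE)}\dim\Hom(P,M)
\]
is finite for every $M$. Then $w$ is an $\cE$-valuation and $\gr_w\cH(\cE)=\cH(\cE')$.
\end{thmx}

\subsection{The method}
The proofs in \cite{FG} rest on Enomoto's classification of exact structures \cite{En1} and on his theorem about Auslander-Reiten relations in Grothendieck groups \cite{En2}. We use only three elementary properties of conflations, listed in Section \ref{ss:exact}.

For Theorem \ref{A}, we compute the loss of $w$ along a chain $A\infl B\infl C$ in two ways. The resulting identity gives both the composition axiom and the push-out axiom for $\cE_w$. Dao, Dey and Dutta \cite{DDD} have already shown by elementary means that $\cE_w$ is exact, so for this half we contribute only a compact argument.

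The main simplification concerns Theorem \ref{B}. Given a conflation $A\infl B\defl C$ of $\cE$ that is not in $\cE'$, we need an $\cE'$-projective object that detects it. Consider the morphisms to $C$ that do not lift to $B$, even after composition with an $\cE'$-deflation. We show that a minimal one, with indecomposable source, starts at an $\cE'$-projective object.

\subsection{Structure of the paper}
Sections \ref{s:exact} and \ref{s:hall} set up exact categories and filtered Hall algebras. Section \ref{s:main} proves the two theorems and compares the proofs with earlier ones. Section \ref{s:cones} deduces the description of the degree cone given in \cite{FG}.

\subsection{Conventions}
Categories are essentially small, and $0\in\mathbb N$. We write $\ind$ for the set of isomorphism classes of indecomposable objects.

\section{Exact structures on an additive category}\label{s:exact}

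\subsection{Exact categories}\label{ss:exact}
An \emph{exact structure} on an additive category $\cA$ is a class $\cE$ of kernel-cokernel pairs $A\overset{i}{\infl}B\overset{p}{\defl}C$ that is closed under isomorphism and satisfies the axioms below and their duals. The pairs are called \emph{conflations}, the maps $i$ \emph{inflations} and the maps $p$ \emph{deflations}.
\begin{itemize}
\item[{[E0]}] Identities are inflations.
\item[{[E1]}] Composites of inflations are inflations.
\item[{[E2]}] Push-outs of inflations along arbitrary morphisms exist and are inflations.
\end{itemize}
Either of its two maps determines a conflation up to isomorphism. We write $B/A$ for the cokernel of an inflation $A\infl B$. The following facts hold in every exact category.
\begin{itemize}
\item[(F1)] Split sequences and finite direct sums of conflations are conflations \cite[Lemma 2.7, Proposition 2.9]{Bu}.
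\item[(F2)] (Noether isomorphism.) For inflations $A\infl B\infl C$, the induced sequence $B/A\to C/A\to C/B$ is a conflation \cite[Lemma 3.5]{Bu}.
\item[(F3)] (Obscure axiom.) If $p$ has a kernel and $ps$ is a deflation for some $s$, then $p$ is a deflation \cite[dual of Proposition 2.16]{Bu}.
\end{itemize}
An object $P$ is \emph{projective} if every deflation onto $P$ splits. By the dual of [E2], every morphism $P\to C$ then factors through every deflation onto $C$.

A category is \emph{Krull-Schmidt} if every object is a finite direct sum of objects with local endomorphism rings. Every $\Hom$-finite idempotent complete additive category over a field has this property \cite[Corollary 4.4]{Kr}.

\subsection{Defects and admissible exact categories}\label{ss:defects}
The \emph{defect} of a conflation $\delta:A\infl B\overset{p}{\defl}C$ is the functor $\delta^\sharp$ defined by the exact sequence
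\begin{equation}\label{eq:defect}
0\to\Hom(-,A)\to\Hom(-,B)\to\Hom(-,C)\to\delta^\sharp\to0.
\end{equation}
Thus $\delta^\sharp(X)$ consists of the morphisms $X\to C$ modulo those that factor through $p$. In particular, $\delta^\sharp$ vanishes on projective objects. An exact structure is \emph{admissible} \cite{En1} if all its defects have finite length.

For $f:X\to C$, let $\langle f\rangle\subseteq\delta^\sharp$ be the subfunctor generated by the class of $f$. Its value at $T$ consists of the classes of the morphisms $fh$ with $h:T\to X$. Clearly $\langle fh\rangle\subseteq\langle f\rangle$.

We use admissibility only to know that the subfunctors $\langle f\rangle$ satisfy the descending chain condition. This holds whether length is measured among all additive functors or in the category of defects, since $\langle f\rangle$ is itself the defect of the pull-back of $\delta$ along $f$.

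\section{Hall algebras}\label{s:hall}

Let $\cA$ be $\Hom$-finite and $\mathbb F_q$-linear, and let $\cE$ be $\Ext^1$-finite. The Hall algebra $\cH(\cE)$ is the $\mathbb Q$-vector space with basis $\Iso(\cA)$, unit $[0]$ and product
\begin{equation}\label{eq:hall}
[C]\diamond[A]=\frac1{|\Hom(C,A)|}\sum_{\delta\in\Ext^1_\cE(C,A)}[B_\delta],
\end{equation}
where $B_\delta$ is the middle term of $\delta$. For $w:\Iso(\cA)\to\mathbb R$, let $\cF_r$ and $\cF_{<r}$ be the spans of the $[M]$ with $w(M)\leq r$ and $w(M)<r$, respectively. The space $\gr_w\cH(\cE)=\bigoplus_r\cF_r/\cF_{<r}$ again has basis $\Iso(\cA)$, with $[M]$ in degree $w(M)$. An equality of algebras always means that the products agree on this basis.

\begin{lemma}\label{lem:gr}
If $w$ is an $\cE$-valuation, then $\cF_\bullet$ is an algebra filtration. If moreover $\cE_w$ is an exact structure, then $\gr_w\cH(\cE)=\cH(\cE_w)$.
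\end{lemma}

\begin{proof}
The unit has degree $w(0)=0$. The term $[B_\delta]$ in \eqref{eq:hall} has degree $w(C)+w(A)-d_w(\delta)$. Hence $\cF_r\diamond\cF_s\subseteq\cF_{r+s}$, and the term survives in the graded product exactly when $\delta\in\cE_w$. The surviving terms form the sum \eqref{eq:hall} for $\cE_w$.
\end{proof}

\section{Exact structures and degenerations of Hall algebras}\label{s:main}

\subsection{Arbitrary valuations}

\begin{proposition}\label{prop:exact}
For any exact category $(\cA,\cE)$ and any $\cE$-valuation $w$, the class $\cE_w$ is an exact structure.
\end{proposition}

\begin{proof}
The class $\cE_w$ is closed under isomorphism and contains the split sequences, so [E0] holds. The hypothesis is self-dual, so it remains to check [E1] and [E2].

For an inflation $i:A\infl B$ of $\cE$, write $d(i)=w(A)-w(B)+w(B/A)\geq0$. Given a second inflation $j:B\infl C$, let $\bar\jmath:B/A\infl C/A$ be the inflation provided by (F2). Then
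\begin{equation}\label{eq:identity}
d(i)+d(j)=d(ji)+d(\bar\jmath),
\end{equation}
because both sides equal $w(A)+w(B/A)+w(C/B)-w(C)$. So if $d(i)=d(j)=0$, then $d(ji)=0$ and $d(\bar\jmath)=0$. The first conclusion is [E1].

The second conclusion gives [E2]. Let $d(i)=0$, and let $i':A'\to B'$ be the push-out of $i$ along $f:A\to A'$. Consider the inflations
\[
A\xrightarrow{\ u=\binom{1}{-f}\ }A\oplus A'\xrightarrow{\ v=i\oplus1\ }B\oplus A'.
\]
Here $d(u)=0$ since $u$ is split, and $d(v)=d(i)=0$. The cokernel of $u$ is $(f\ \,1):A\oplus A'\to A'$, the cokernel of $vu$ is the push-out $B'$, and the induced map $\bar v:A'\to B'$ is $i'$. Hence $d(i')=0$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\cE$ be an $\Ext^1$-finite exact structure on a $\Hom$-finite $\mathbb F_q$-linear additive category. For every $\cE$-valuation $w$, the class $\cE_w$ is an exact structure and $\gr_w\cH(\cE)=\cH(\cE_w)$.
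\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:exact} and Lemma \ref{lem:gr}.
\end{proof}

\subsection{Admissible structures}
This subsection does not depend on the previous one.

\begin{proposition}\label{prop:detect}
Let $\cE'\subseteq\cE$ be exact structures on a Krull-Schmidt category, with $\cE$ admissible. For every conflation $\delta:A\infl B\overset{p}{\defl}C$ in $\cE\setminus\cE'$, there is an indecomposable $P\in\cP(\cE')$ with $\delta^\sharp(P)\neq0$.
\end{proposition}

\begin{proof}
Call a morphism $f:X\to C$ \emph{obstructed} if there is no $\cE'$-deflation $g:Y\defl X$ such that $fg$ factors through $p$. In particular, an obstructed morphism does not factor through $p$. We make three observations.
\begin{itemize}
\item[(a)] The identity of $C$ is obstructed. Otherwise some $ps$ would be an $\cE'$-deflation, and (F3) would give $\delta\in\cE'$.
\item[(b)] If $f$ is obstructed and $g$ is an $\cE'$-deflation, then $fg$ is obstructed, because $\cE'$-deflations are closed under composition.
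\item[(c)] If $f:X_1\oplus\dots\oplus X_n\to C$ is obstructed, then so is one of its components, because a direct sum of $\cE'$-deflations is an $\cE'$-deflation.
\end{itemize}
By (a) and admissibility, we can choose an obstructed $f:P\to C$ for which $\langle f\rangle$ is minimal. By (c), we may take $P$ indecomposable. The class of $f$ in $\delta^\sharp(P)$ is non-zero, so it remains to show that every $\cE'$-deflation $g:Y\defl P$ splits.

By (b) and minimality, $\langle fg\rangle=\langle f\rangle$. So there is $h:P\to Y$ such that $f-fgh=f(1-gh)$ factors through $p$. Since $f$ does not factor through $p$, the endomorphism $1-gh$ is not invertible. The ring $\End(P)$ is local, so $gh$ is invertible and $g$ splits.
\end{proof}

\begin{theorem}\label{thm:admissible}
Let $\cA$ be a $\Hom$-finite idempotent complete additive category over a field $k$, and let $\cE'\subseteq\cE$ be exact structures with $\cE$ admissible. Put $\cS=\ind\cP(\cE')\setminus\ind\cP(\cE)$. Suppose that, for each $M$, only finitely many $P\in\cS$ satisfy $\Hom(P,M)\neq0$. Then
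\[
w:\Iso(\cA)\to\mathbb N,\qquad w(M)=\sum_{P\in\cS}\dim\Hom(P,M),
\]
is an $\cE$-valuation with $\cE_w=\cE'$. If $k$ is finite and $\cE$ is $\Ext^1$-finite, then $\gr_w\cH(\cE)=\cH(\cE')$.
\end{theorem}

\begin{proof}
The function $w$ is finite and additive on direct sums. For $\delta\in\cE$, the sequence \eqref{eq:defect} gives
\[
d_w(\delta)=\sum_{P\in\cS}\dim\delta^\sharp(P)\geq0,
\]
so $w$ is an $\cE$-valuation. If $\delta\in\cE'$, every term vanishes because $P$ is $\cE'$-projective. If $\delta\notin\cE'$, Proposition \ref{prop:detect} gives $P\in\ind\cP(\cE')$ with $\delta^\sharp(P)\neq0$. Such a $P$ cannot be $\cE$-projective, so $P\in\cS$ and $d_w(\delta)>0$. Thus $\cE_w=\cE'$, and Lemma \ref{lem:gr} gives the last assertion.
\end{proof}

In the terminology of \cite{FG}, a valuation with $\cE_w=\cE'$ is \emph{$\cE'$-characteristic in $\cE$}.

\begin{remark}
Multiplying \eqref{eq:hall} by a non-zero scalar that depends only on $C$ and $A$ does not affect the proof of Lemma \ref{lem:gr}. Both theorems therefore hold for twisted Hall algebras, with the same twist on the two sides.
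\end{remark}

\subsection{Comparison with earlier approaches}
To obtain Theorem \ref{A}, Fang and Gorsky transfer $w$ to the abelian category of defects, using Schanuel's lemma and the horseshoe lemma. They then apply the bijection between exact structures and Serre subcategories, which they derive from \cite{En1,En2}, Rump's maximal exact structure \cite{Ru} and an $\Ext^2$-duality. Enomoto \cite{En3} later gave a simpler proof of that bijection. For integer-valued $w$, Proposition \ref{prop:exact} was proved without it by Dao, Dey and Dutta \cite[Section 4]{DDD}, and the idea of treating the question by elementary means is theirs. The factorization $vu$ in our proof is standard; see the proof of \cite[Proposition 2.12]{Bu}.

To obtain Theorem \ref{B}, Fang and Gorsky write the class of a conflation in the split Grothendieck group as a non-negative combination of Auslander-Reiten conflations, following \cite{En2}, and evaluate $w$ on each summand. The statement of Proposition \ref{prop:detect} is also essentially known. It follows from the description of the substructures of an admissible structure in \cite[Section 2.3]{FG}; see \cite{Ch} for exact dg categories. That route requires showing that defects form an abelian category, matching substructures with its Serre subcategories, and identifying its simple objects. The choice of a minimal obstructed morphism replaces all of these steps, and no Auslander-Reiten conflation has to be constructed.

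The ingredients of that argument are classical. A morphism is unobstructed exactly when its class is effaceable by $\cE'$-deflations, in the sense used in \cite[Appendix A]{Ke}. Playing a minimal subfunctor against a local endomorphism ring is a form of Nakayama's lemma, in the spirit of Auslander \cite{Au}. The test functions $\dim\Hom(P,-)$ and the filtration argument of Lemma \ref{lem:gr} come from \cite{FFR,FG}.

\section{Polyhedral cones}\label{s:cones}

We finish by recovering the duality theorem of \cite[Section 5]{FG}. Let $\cA$ be $\Hom$-finite, idempotent complete and $\mathbb F_q$-linear, with $\ind\cA$ finite. Let $\cE'\subseteq\cE$ be $\Ext^1$-finite exact structures.

Let $\cC^{\cE,\cE'}\subseteq K_0(\cE')\otimes\mathbb R$ be the cone generated by the classes $[A]-[B]+[C]$ of the conflations in $\cE\setminus\cE'$. Let $\cD^{\cE,\cE'}$ be the set of functions $\varphi:\ind\cA\to\mathbb R$ whose additive extension to $\Iso(\cA)$ defines an algebra filtration with $\gr_\varphi\cH(\cE)=\cH(\cE')$.

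\begin{corollary}
The set $\cD^{\cE,\cE'}$ is non-empty. It consists of the linear forms on $K_0(\cE')\otimes\mathbb R$ that are positive on $\cC^{\cE,\cE'}\setminus\{0\}$.
\end{corollary}

\begin{proof}
No cancellation occurs in \eqref{eq:hall}, so $\varphi$ defines an algebra filtration if and only if it is an $\cE$-valuation. In that case $\gr_\varphi\cH(\cE)=\cH(\cE_\varphi)$ by Theorem \ref{thm:general}. Among the extensions in $\cE$ with three given terms, $\cE_\varphi$ contains either all or none. Comparing structure constants, we see that $\cH(\cE_\varphi)=\cH(\cE')$ if and only if $\cE_\varphi=\cE'$. So $\varphi\in\cD^{\cE,\cE'}$ if and only if $\varphi$ descends to $K_0(\cE')$ and is positive on each generator of $\cC^{\cE,\cE'}$.

Since $\ind\cA$ is finite, every defect has finite total dimension on $\ind\cA$, and hence finite length. Theorem \ref{thm:admissible} therefore applies and gives an element of $\cD^{\cE,\cE'}$. In particular no generator is zero, so positivity on the generators is equivalent to positivity on $\cC^{\cE,\cE'}\setminus\{0\}$.
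\end{proof}

\end{document}
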